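\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{NN}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{lemma}[NN]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[NN]{Example}
\newtheorem{remark}[NN]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bo}{\mathbin{\square}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
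\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Integrability of reductions of the discrete KdV and double potential KdV equations over simple Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the discrete Korteweg--de Vries (KdV) equation and the double potential KdV (pKdV) equation for a field with values in an arbitrary simple complex Jordan algebra. This includes scalar, vector and matrix fields, as well as the exceptional Albert algebra. For all positive integers $p,q$ with $p+q\geq 3$, with no condition on their parity or common factors, we prove that the $(p,-q)$-reductions of both equations are completely integrable in the Liouville sense. The double pKdV maps are superintegrable. The theorems of Hone, van der Kamp, Quispel and Tran are the case of a scalar field with $q=1$.
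\end{abstract}

\section{Introduction}

Liouville's theorem ties the solvability of a Hamiltonian system to a count: there must be as many independent commuting integrals as degrees of freedom. The same count governs symplectic maps \cite{bruschi,veselov}. Many maps to which it is expected to apply arise when a periodicity condition is imposed on an integrable lattice equation. A Lax pair then supplies first integrals by the staircase method \cite{CNP,staircase}, but it does not say whether they commute, or whether there are enough of them. Since the dimension grows with the period, these questions have to be answered for whole families of maps at once.

For the scalar discrete KdV equation several families have been treated. Periods along an antidiagonal of the lattice go back to Capel, Nijhoff and Papageorgiou \cite{CNP}. Hone, van der Kamp, Quispel and Tran \cite{HKQT} proved Liouville integrability of the $(d-1,-1)$-reductions, both for discrete KdV and for the Euler--Lagrange equation of the pKdV Lagrangian, which they called the double pKdV equation. They proposed general periods as a further problem. Poisson brackets for coprime periods were found in \cite{TKQ}. Hone and Kouloukas \cite{HK}, following \cite{HKW}, proved integrability of the KdV maps for coprime periods whose sum is odd. The birational geometry of staircase reductions has recently been studied in \cite{pseudo}.

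The KdV equation also has versions with several components. Svinolupov \cite{svinolupov} showed that these are governed by Jordan algebras, and discrete Lagrangian lattices built on Jordan triple systems were given by Adler \cite{adlerrel}. Vector and matrix forms of lattice pKdV occur in Wynn's $\varepsilon$-algorithm \cite{wynn} and in \cite{schief,FNC,vekslerchik}. We know of no published proof of Liouville integrability for general periodic reductions of such equations.

Let $V$ be a finite-dimensional simple complex Jordan algebra, of dimension $N$. Tildes and hats denote unit shifts in the first and second components of $(\ell,m)\in\Z^2$. The {\it double pKdV equation} for $u:\Z^2\to V$ is
\begin{equation}\label{double}
\wh{\wt J}=J,\qquad J=\wt u-\wh u-\big(u-\wh{\wt u}\big)^{-1}.
\end{equation}
It holds if and only if $v=u-\wh{\wt u}$ satisfies the {\it discrete KdV equation}
\begin{equation}\label{kdv}
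\wt v-\wh v=v^{-1}-\wh{\wt v}^{\,-1}.
\end{equation}
The $(p,-q)$-reduction consists of the solutions that are invariant under $(\ell,m)\to(\ell+p,m-q)$. Throughout the paper,
\[
p,q\geq 1,\qquad d=p+q\geq 3 .
\]
The shifts of the lattice act on these solutions as commuting birational maps, in dimension $2Nd$ for (\ref{double}) and $Nd$ for (\ref{kdv}). We call them the double pKdV maps and the KdV maps.

Our main results, Theorems \ref{kdvint} and \ref{pkdvint}, state that {\it both families are Liouville integrable for every $V$ and every $(p,q)$}. The possible algebras are listed below, together with two Lie algebras $\fg$ and $\fh_c$ that appear in the proof.
\begin{center}
\begin{tabular}{llll}
$V$ & $N$ & $\fg$ & $\fh_c$\\ \hline
symmetric $r\times r$ matrices, $r\geq1$ & $r(r+1)/2$ & $\mathfrak{sp}_{2r}$ & $0$\\
all $r\times r$ matrices, $r\geq 3$ & $r^2$ & $\mathfrak{sl}_{2r}$ & $\C^{r-1}$\\
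quaternionic Hermitian matrices, $r\geq3$ & $r(2r-1)$ & $\mathfrak{so}_{4r}$ & $(\mathfrak{sl}_2)^r$\\
spin factors (vector fields) & $N\geq3$ & $\mathfrak{so}_{N+2}$ & $\mathfrak{so}_{N-2}$\\
Albert algebra & $27$ & $E_7$ & $\mathfrak{so}_8$
\end{tabular}
\end{center}

Two difficulties are absent from \cite{HKQT,HK}. First, the integrals are spectral invariants of a monodromy with values in a group such as $E_7$, and their independence can no longer be read off from the leading terms of a single trace. Second, the spectral invariants and Casimirs are in general too few, because the maps have a non-abelian symmetry. For the first difficulty we construct a pencil of skew forms and show, by a transversality argument in the group, that Bolsinov's completeness criterion \cite{bolsinov,BZ} applies to it. For the second we use the argument shift method \cite{MF} on a moment map, in the spirit of \cite{BJ}. The link with the dressing chain \cite{VS}, on which our coordinates are based, comes from \cite{HKQT,HK}.

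Section 2 introduces coordinates in which the double pKdV maps are visibly symplectic. Section 3 deals with the induced bracket for the KdV maps and with the integrals that come from symmetry. Integrability is proved for the KdV maps in section 4, and for the double pKdV maps in section 5. After the conclusions, an Appendix supplies a fact about generators of Jordan algebras and answers a question from the appendix of \cite{HKQT}.

\section{Poisson structure for the double pKdV maps}

\subsection{Jordan algebras}

We use the following standard facts \cite{FK,satake}. Let $\one$ be the unit of $V$, $\Delta$ its determinant, and $\la x,y\ra=\mathrm{tr}(xy)$ its trace form, which is nondegenerate. A star denotes the adjoint for this form. If $R(x)$ is multiplication by $x$, set $P(x)=2R(x)^2-R(x^2)$. Let $P(x,y)$ be the symmetric bilinear map with $P(x,x)=P(x)$, and define $x\bo y$ by $(x\bo y)z=P(x,z)y$. For matrices, $P(x)y=xyx$ and $x^{-1}$ is the usual inverse. We have
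\begin{equation}\label{jordan}
\dd\log\Delta(x)=\la x^{-1},\dd x\ra,\qquad P(x)x^{-1}=x,\qquad (x\bo y)P(x)=P(x,P(x)y),
\end{equation}
and Hua's identity in the form
\begin{equation}\label{hua}
(x+\kappa z^{-1})^{-1}=x^{-1}-\kappa P(x)^{-1}(z+\kappa x^{-1})^{-1},\qquad\kappa\in\C .
\end{equation}

Let $\Str V$ be the identity component of the group of $W\in GL(V)$ with $P(Wx)=WP(x)W^*$ for all $x$. It is reductive, it is transitive on the invertible elements $x$, and it contains $P(x)$ for each of them. Its Lie algebra $\fs$ is spanned by the operators $x\bo y$, and $(x\bo y)^*=y\bo x$. The splitting of $\fs$ into skew and symmetric operators is $\fs=\Der V\oplus R(V)$, and the derivations are the elements of $\fs$ that annihilate $\one$. For $T\in\fs$,
\begin{equation}\label{str}
2P(x,Tx)=TP(x)+P(x)T^*,\qquad P(x)Tx^{-1}=T^*x,
\end{equation}
and $\la Tx,x^{-1}\ra$ does not depend on $x$. We put
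\[
\rho=\rank\fs .
\]

By (\ref{jordan}), equation (\ref{double}) is the Euler--Lagrange equation for the Lagrangian $\la u,\wt u-\wh u\ra-\log\Delta(u-\wh{\wt u})$.

Elements of $V^d$ are regarded as sequences with indices mod $d$. We write $\la\xi,\eta\ra=\sum_i\la\xi_i,\eta_i\ra$, and use this form to define gradients. The skew operator
\[
(\Pi\xi)_i=\xi_{i+1}-\xi_{i-1}
\]
on $V^d$ will appear throughout. A property is {\it generic} if it holds on a nonempty Zariski open set.

\subsection{Staircases and flips}

A {\it staircase} is a sequence of lattice points $\bx_i$, $i\in\Z$, such that $\bx_i$ lies on the diagonal $\ell-m=i$, each step $\bx_i-\bx_{i-1}$ is $(1,0)$ or $(0,-1)$, and $\bx_{i+d}=\bx_i+(p,-q)$. We put $\epsilon_i=1$ if this step is $(1,0)$, and $\epsilon_i=0$ otherwise. Let $u_i,v_i,J_i$ be the values of $u,v,J$ at $\bx_i$. Generic data $(v_i)\in V^d$ determine a unique periodic solution of (\ref{kdv}), as in the scalar case \cite{staircase}. Likewise, generic data $(u_i,v_i)\in V^{2d}$ determine one of (\ref{double}).

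If $\epsilon_i=0$ and $\epsilon_{i+1}=1$, the {\it flip} at $i$ replaces $\bx_j$ by $\bx_j+(1,1)$ for all $j\equiv i$ mod $d$. It interchanges $\epsilon_i$ and $\epsilon_{i+1}$, and the new data are found by solving the equation at $\bx_i$. Any two staircases are joined by flips and their inverses.

Fix a staircase. For $\bt\in\Z^2$, let $\varphi_\bt$ be the map that takes the data of a solution to the data of its translate by $\bt$. The latter are the data of the original solution on the translated staircase, with shifted indices. Hence
\begin{equation}\label{compose}
\varphi_\bt\ \text{ is a composition of flips, inverse flips and a power of }\sigma,
\end{equation}
where $\sigma$ is the cyclic shift of indices. By a {\it first integral} we mean a rational function that is invariant under all the $\varphi_\bt$.

If $p$ and $q$ are coprime, then $v$ depends only on $k=q\ell+pm$, and all the KdV maps are powers of the one that iterates
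\begin{equation}\label{ode}
v_{(k+q)}-v_{(k+p)}=v_{(k)}^{-1}-v_{(k+p+q)}^{-1}.
\end{equation}

\begin{lemma}\label{coords}
The quantities
\begin{equation}\label{gdef}
g_i=-v_i^{-1}+\epsilon_iv_{i-1}-(1-\epsilon_{i+1})v_{i+1}
\end{equation}
are birational coordinates in place of the $v_i$, and
\begin{equation}\label{Jg}
J=g+\Pi u\quad\text{in }V^d.
\end{equation}
The flip at $i$ fixes all the $J_j$. It acts on $(u,g)$ by
\begin{equation}\label{flip}
u_i\mapsto u_i+g_i^{-1},\qquad g_{i\pm1}\mapsto g_{i\pm1}\pm g_i^{-1},
\end{equation}
with the other coordinates unchanged.
\end{lemma}
\begin{proof}
For each $i$, either $g_{i+1}$ involves $v_i$ or $g_i$ involves $v_{i+1}$, but not both, according to the value of $\epsilon_{i+1}$. Since both values occur, these dependences contain no cycle. So (\ref{gdef}) can be solved successively for the $v_i$.

At the point $\bx_i$ we have
\[
\wt u=u_{i+1}-(1-\epsilon_{i+1})v_{i+1},\qquad \wh u=u_{i-1}-\epsilon_iv_{i-1},
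\]
which gives (\ref{Jg}). By (\ref{double}), a flip does not change $J$. Where a flip is possible we have $g_i=-v_i^{-1}$, so $u_i$ is replaced by $u_i-v_i=u_i+g_i^{-1}$. The change in $g$ now follows from (\ref{Jg}).
\end{proof}

\begin{theorem}\label{ubracket}
Let superscripts denote components in an orthonormal basis of $V$. The double pKdV maps preserve the nondegenerate Poisson bracket
\begin{equation}\label{bracket}
\{u_i^\nu,u_j^{\nu'}\}=0,\quad \{u_i^\nu,g_j^{\nu'}\}=\delta_{\nu\nu'}\delta_{ij},\quad
\{g_i^\nu,g_j^{\nu'}\}=\delta_{\nu\nu'}(\delta_{i,j+1}-\delta_{i+1,j}).
\end{equation}
For this bracket,
\begin{equation}\label{Jbracket}
\{J_i^\nu,g_j^{\nu'}\}=0,\qquad \{J_i^\nu,J_j^{\nu'}\}=\delta_{\nu\nu'}(\delta_{i+1,j}-\delta_{i,j+1}).
\end{equation}
\end{theorem}
\begin{proof}
The bracket is constant, nondegenerate and invariant under $\sigma$. By (\ref{jordan}), the flip (\ref{flip}) is the time-one map of the flow with Hamiltonian $\log\Delta(g_i)$, along which $g_i$ is constant. So flips are Poisson maps, and (\ref{compose}) gives the first claim. The relations (\ref{Jbracket}) follow from (\ref{Jg}).
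\end{proof}

\begin{example}
Take $V=\C$ and $q=1$, with $\bx_i=(i,0)$ for $0\leq i\leq d-1$. Our $g_0,\ldots,g_{d-2}$ are the coordinates of the same name in \cite{HKQT}, while our $g_{d-1}$ is $g_{d-1}+1/g_0$ in the notation used there. The brackets above for $g$ and $J$ then agree with those obtained in \cite{HKQT} from the Ostrogradsky transformation.
\end{example}

\section{Poisson structure and symmetries of the KdV maps}

\subsection{The bracket and its Casimirs}

By Theorem \ref{ubracket}, the KdV maps preserve the bracket
\begin{equation}\label{gbracket}
\{F,F'\}=\Omega_1(\nabla F,\nabla F'),\qquad \Omega_1(\xi,\eta)=\la\Pi\xi,\eta\ra,
\end{equation}
on the space $V^d$ with coordinates $g$. The space $E=\ker\Pi$ consists of the constant sequences if $d$ is odd, and of the sequences of period two if $d$ is even. There is an orthogonal decomposition
\[
V^d=E\oplus E',\qquad g=c+w,\qquad E'=\mathrm{im}\,\Pi,
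\]
and $\Pi$ is invertible on $E'$. The Casimirs are the functions of $c$, and flips do not change $c$. For odd $d$ the components $c_1^\nu$ are first integrals. For even $d$ the shift $\sigma$ interchanges $c_1$ and $c_2$, so $c_1^\nu+c_2^\nu$ and $c_1^\nu c_2^\nu$ are first integrals. In both cases we obtain $\dim E$ invariant Casimirs, whose gradients generically span $E$.

Liouville integrability requires first integrals whose gradients, at a generic point, span a maximal isotropic subspace for $\Omega_1$. Such a subspace has dimension
\begin{equation}\label{count}
\tfrac12(Nd+\dim E)=N(\lfloor d/2\rfloor+1).
\end{equation}

\subsection{Symmetries}

Consider the Lie algebra
\[
\fh=\{S\in\fs^d:\ S_{i+1}=-S_i^*\ \text{ for all }i\},\qquad (Sg)_i=S_{i+1}g_i,
\]
which we regard as a subalgebra of $\mathfrak{gl}(V^d)$. It is isomorphic to $\Der V$ for odd $d$, and to $\fs$ for even $d$. It preserves $E$ and $E'$, and it is normalized by $\sigma$. The adjoint of $S\in\fh$ is given by $(S^\dagger\xi)_i=-S_i\xi_i$, so $\Pi S^\dagger=-S\Pi$. Hence $\Pi^{-1}S$ is symmetric on $E'$, and the functions
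\[
m_S=\tfrac12\la\Pi^{-1}Sw,w\ra
\]
satisfy
\begin{equation}\label{moment}
\nabla m_S=\Pi^{-1}Sw,\qquad \{m_S,m_{S'}\}=\la Sw,\nabla m_{S'}\ra=-m_{[S,S']}.
\end{equation}
Let $\fh_c$ and $\fh_g$ be the stabilizers of $c$ and $g$, so that $\fh_g\subset\fh_c$.

\begin{lemma}\label{ranklemma}
For generic $c$, the algebra $\fh_c$ belongs to a reductive algebraic group, and
\[
\rank\fh_c+\codim_E(\fh c)=\rho .
\]
\end{lemma}
\begin{proof}
For odd $d$, the action of $\fh$ on $E\cong R(V)$ is the isotropy representation of the symmetric pair $(\fs,\Der V)$. By \cite{KR}, a generic element lies in a Cartan subspace $\mathfrak a$, its orbit has codimension $\dim\mathfrak a$, and its stabilizer is the reductive centralizer of $\mathfrak a$ in $\Der V$. Together with a Cartan subalgebra of this stabilizer, $\mathfrak a$ spans a Cartan subalgebra of $\fs$. This is the claim.

For even $d$, use the transitivity of $\Str V$ to make $c_1=\one$. What remains is the action of $\Der V$ on $c_2$, which has just been treated.
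\end{proof}

It follows that the form $\Tr(SS')$ is nondegenerate on $\fh_c$. We define the moment $\mu=\mu(g)\in\fh_c$, a rational function of $g$, by
\[
\Tr(\mu S)=m_S(g)\quad\text{for all }S\in\fh_c .
\]
Write $\fz(X)$ for the centralizer of $X$ in $\fh_c$. At a given point $g$, introduce the subspaces
\[
\cU=\{\xi:\ \la\xi,\fh g\ra=0\},\qquad \cN=\{\xi:\ \Pi\xi\in\fh g\}.
\]
Thus $\cN$ is the $\Omega_1$-orthogonal of $\cU$, and $\cU\cap\cN$ is the kernel of $\Omega_1$ restricted to $\cU$. Since $Sg\in E'$ if and only if $Sc=0$, we have
\begin{equation}\label{Nspan}
\cN=E+\{\nabla m_S:\ S\in\fh_c\}.
\end{equation}

We say that the action is {\it free} if $\fh_g=0$ for generic $g$.

\begin{lemma}\label{free}
The action is free, except possibly when $V$ is a spin factor of dimension $N>2\lceil d/2\rceil$. If it is free, then $\dim(\cU\cap\cN)=\rho$ for generic $g$.
\end{lemma}
\begin{proof}
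A spin factor is generated by $\one$ and $N-1$ further elements. Every other $V$ is generated by $\one$ and three elements (see the Appendix). So, outside the stated exception, we can choose $g$ whose entries generate $V$ together with $\one$, and for even $d$ we can also take $g_1=\one$. Any $S\in\fh_g$ is then a constant sequence of derivations that annihilate a set of generators, so $S=0$. The condition $\fh_g=0$ is open, which proves the first statement.

Now suppose that $\fh_g=0$. Then each element of $\cN$ is uniquely of the form $\eta+\nabla m_S$ with $\eta\in E$ and $S\in\fh_c$. By (\ref{moment}), it lies in $\cU$ if and only if
\[
\la\eta,S'c\ra+m_{[S,S']}=0\quad\text{for all }S'\in\fh .
\]
This can be solved for $\eta$ exactly when $m_{[S,S']}=0$ for all $S'\in\fh_c$, that is, when $S\in\fz(\mu)$. The solutions then form an affine space of dimension $\codim_E(\fh c)$.

As $S\mapsto\nabla m_S$ is injective on $\fh_c$, the map $w\mapsto\mu$ at fixed $c$ is a submersion. So $\mu$ is generically regular, with $\dim\fz(\mu)=\rank\fh_c$, and Lemma \ref{ranklemma} completes the proof.
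\end{proof}

\subsection{First integrals from the symmetries}

We need the argument shift theorem in the following form, valid for any reductive Lie algebra and any element $\mu$ of it.
\begin{quote}
For every $A$, the spaces $\fz(\mu+tA)$ with distinct $t$ are mutually orthogonal for the form $\Tr(\mu[\,\cdot\,,\cdot\,])$. For generic $A$, the sum of $\fz(\mu)$ and the spaces $\fz(\mu+tA)$, taken over any infinite set of $t$ for which $\mu+tA$ is regular, is maximal isotropic for this form.
\end{quote}
For generic $\mu$ this is due to Mishchenko and Fomenko \cite{MF}. For arbitrary $\mu$ it is Bolsinov's criterion \cite{bolsinov}, combined with the theorem that the index of $\fz(\mu)$ equals the rank of the algebra \cite{yakimova,CM}.

\begin{proposition}\label{symints}
There is a rational function $A(c)\in\fh_c$ such that the invariant Casimirs and the functions
\begin{equation}\label{shiftints}
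f_{k,t}=\Tr\big(\mu(g)+tA(c)\big)^k,\qquad k\geq 1,\quad t\in\C,
\end{equation}
are first integrals in involution, with the following property. At generic $g$ their gradients lie in $\cN$ and, together with $\cU\cap\cN$, they span a maximal isotropic subspace of $\cN$.
\end{proposition}
\begin{proof}
Let $S\in\fh_c$. Then $Sw=Sg$, so
\[
\{m_S,\log\Delta(g_i)\}=\la S_{i+1}g_i,g_i^{-1}\ra=\la S_{i+1}c_i,c_i^{-1}\ra=0 .
\]
Hence flips preserve $\mu$ as well as $c$. Also $\mu(\sigma g)=\sigma\mu(g)\sigma^{-1}$. By (\ref{compose}), the $f_{k,t}$ are therefore first integrals provided that $A(\sigma c)=\sigma A(c)\sigma^{-1}$.

A rational function $A$ with this property can be given any prescribed value in $\fh_c$ at one generic point $c$. Indeed, the spaces $\fh_c$ form a vector bundle over an open subset of $E$. For odd $d$, $\sigma$ acts trivially on this bundle. For even $d$ it acts as an involution and $\sigma c\neq c$. In that case, take a section with the prescribed value at $c$ that vanishes at $\sigma c$, and add to it its transform by $\sigma$.

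Modulo $E$, the gradient of $f_{k,t}$ is $\nabla m_S$, where $S\in\fz(\mu+tA)$ is the gradient of the invariant polynomial $\Tr X^k$ on $\fh_c$ at $X=\mu+tA$. For generic $X$ these elements $S$ span $\fz(X)$, by a Vandermonde argument with the weights of the faithful representation $V^d$.

By (\ref{moment}) and (\ref{Nspan}), the surjection $E\oplus\fh_c\to\cN$ pulls $\Omega_1$ back to $-\Tr(\mu[\,\cdot\,,\cdot\,])$. The first part of the quoted theorem shows that the $f_{k,t}$ are in involution. Fix a generic $g$, and give $A$ a generic value at the corresponding $c$. By the second part, the gradients and the image of $\fz(\mu)$ span a maximal isotropic subspace of $\cN$. The image of $\fz(\mu)$ lies in the kernel of $\Omega_1|_\cN$, which is $\cN\cap(\cU+E)=(\cU\cap\cN)+E$. This proves the last assertion at the chosen point, and so at generic points by semicontinuity of rank.
\end{proof}

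\section{First integrals and integrability of the KdV maps}

This section is devoted to the first of our two main results.

\begin{theorem}\label{kdvint}
For every simple complex Jordan algebra $V$, and all $p,q\geq1$ with $d=p+q\geq3$, the KdV maps are completely integrable in the Liouville sense. That is, they preserve the bracket (\ref{gbracket}) and have $N(\lfloor d/2\rfloor+1)$ independent rational first integrals in involution, including a full set of Casimirs.
\end{theorem}

\begin{remark}
The substitution $v_{\ell,m}\to v_{\ell,-m}^{-1}$ is a symmetry of (\ref{kdv}). So the theorem covers every period $(s_1,s_2)$ with $s_1s_2\neq0$ and $|s_1|+|s_2|\geq3$. For $V=\C$ it includes the even case that was not settled in \cite{HK}.
\end{remark}

Proposition \ref{symints} accounts for the subspace $\cN$. We shall show that the spectral invariants of a monodromy do the same for $\cU$.

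\subsection{Lax maps and monodromy}

The vector fields $a+Tz+P(z)b$ on $V$, with $a,b\in V$ and $T\in\fs$, form the Tits--Kantor--Koecher algebra $\fg$ \cite{FK,satake}. It is simple, of rank $\rho$. We write its elements as $(a,T,b)$. A multiple of its Killing form is
\[
\big((a,T,b),(a',T',b')\big)=B(T,T')-2\la a,b'\ra-2\la a',b\ra,
\]
where $B$ is a nondegenerate invariant symmetric form on $\fs$ with
\begin{equation}\label{Bform}
B(T,x\bo y)=\la Tx,y\ra,\qquad B(T^*,T'^*)=B(T,T').
\end{equation}

Let $G\subset GL(\fg)$ be the connected adjoint group. The birational maps $z\mapsto\kappa z^{-1}$, for $\kappa\neq0$, and $z\mapsto z+x$ act on vector fields as elements of $G$. They send $(a,T,b)$ to
\begin{equation}\label{action}
(-\kappa b,\,-T^*,\,-a/\kappa)\qquad\text{and}\qquad(a-Tx+P(x)b,\ T-2\,x\bo b,\ b),
\end{equation}
respectively. Let $L(x,\kappa)\in G$ correspond to $z\mapsto x+\kappa z^{-1}$. For $\alpha\in\C^d$, define the monodromy
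\begin{equation}\label{mono}
M(\lambda)=L(g_d,\kappa_d)\cdots L(g_1,\kappa_1),\qquad \kappa_i=\lambda+\alpha_i .
\end{equation}
The KdV maps correspond to $\alpha=\epsilon$, but it will be useful to let $\alpha$ vary. The coefficients of the powers of $\lambda$ in
\begin{equation}\label{specints}
(\kappa_1\cdots\kappa_d)^k\Tr M(\lambda)^k,\qquad 1\leq k\leq\dim\fg,
\end{equation}
are polynomials in $g$. We call them the {\it spectral invariants}, and write $\cS$ for the span of their gradients at a given point.

\begin{example}
For $V=\C$, or for square matrices, $L(x,\kappa)$ is the fractional linear action of $\left(\begin{smallmatrix}x&\kappa\\1&0\end{smallmatrix}\right)$. In the scalar case (\ref{mono}) is thus the monodromy of the dressing chain, as used in \cite{HKQT,HK}, and the flip of $g$ is Adler's map \cite{adler}.
\end{example}

\begin{proposition}\label{invariance}
For $\alpha=\epsilon$, the spectral invariants are first integrals of the KdV maps.
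\end{proposition}
\begin{proof}
Put $\theta=\kappa_{i+1}-\kappa_i$. By (\ref{hua}), the two expressions
\[
\kappa_{i+1}(g_i+\kappa_iz^{-1})^{-1}\qquad\text{and}\qquad
\theta g_i^{-1}+\kappa_i\big(g_i+\kappa_{i+1}(z-\theta g_i^{-1})^{-1}\big)^{-1}
\]
are both equal to $\kappa_{i+1}g_i^{-1}-\kappa_i\kappa_{i+1}P(g_i)^{-1}(z+\kappa_ig_i^{-1})^{-1}$. Hence the product
\[
L(g_{i+1},\kappa_{i+1})L(g_i,\kappa_i)L(g_{i-1},\kappa_{i-1})
\]
is unchanged if we interchange $\kappa_i$ with $\kappa_{i+1}$ and replace $g_{i\pm1}$ by $g_{i\pm1}\pm\theta g_i^{-1}$. At a flip $\theta=1$, and this is exactly what happens to $\epsilon$ and $g$. A cyclic shift of all indices conjugates $M$. The result follows from (\ref{compose}).
\end{proof}

\subsection{A pencil of skew forms}

Suppose that all $\kappa_i\neq0$, let $X_1\in\fg$ be fixed by $M(\lambda)$, and put $X_{i+1}=L(g_i,\kappa_i)X_i$. This sequence has period $d$. By (\ref{action}) it has the form $X_i=(-\kappa_i\xi_i,T_i,\xi_{i-1})$, and the recursion is equivalent to
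\begin{align}
T_{i+1}+T_i^*+2\,g_i\bo\xi_i&=0,\label{eqA}\\
\kappa_{i+1}\xi_{i+1}-\kappa_i\xi_{i-1}+\tfrac12(T_i^*-T_{i+1})g_i&=0.\label{eqB}
\end{align}
To obtain (\ref{eqB}), we have applied (\ref{eqA}) to $g_i$ in order to eliminate $P(g_i)\xi_i=(g_i\bo\xi_i)g_i$.

These linear equations make sense for every $\lambda$. Let $\Sigma_\lambda$ be the space of their periodic solutions $(\xi,T)$. When all $\kappa_i\neq0$, it is isomorphic to the fixed space of $M(\lambda)$ in $\fg$.

\begin{lemma}\label{pencil}
Equation (\ref{eqA}) has a periodic solution $T$ if and only if $\xi\in\cU$. For $\xi,\xi'\in\cU$, the formula
\[
\Omega_0(\xi,\xi')=\sum_i\big\la\alpha_{i+1}\xi_{i+1}-\alpha_i\xi_{i-1}+\tfrac12(T_i^*-T_{i+1})g_i,\ \xi_i'\big\ra
\]
is independent of the choice of $T$, and defines a skew form on $\cU$. The projection $(\xi,T)\mapsto\xi$ maps $\Sigma_\lambda$ onto the kernel of $\Omega_0+\lambda\Omega_1$ in $\cU$, and its own kernel is $\fh_g$.
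\end{lemma}
\begin{proof}
The operator $T\mapsto(T_{i+1}+T_i^*)$ on $\fs^d$ has kernel $\fh$. By (\ref{Bform}), the $B$-orthogonal of its image consists of the sequences $(S_{i+1})$ with $S\in\fh$. Since $\sum_iB(S_{i+1},g_i\bo\xi_i)=\la Sg,\xi\ra$, the first claim follows.

Adding $S\in\fh$ to $T$ changes the left side of (\ref{eqB}) by $-(Sg)_i$. So $\Omega_0$ is well defined on $\cU$. If $T'$ corresponds to $\xi'$, then (\ref{Bform}) and (\ref{eqA}) give
\[
\sum_i\tfrac12\la(T_i^*-T_{i+1})g_i,\xi_i'\ra=-\tfrac14\sum_iB(T_i^*-T_{i+1},\,T'_{i+1}+T_i'^*).
\]
The terms $B(T_i^*,T_i'^*)$ and $B(T_{i+1},T'_{i+1})$ cancel in the sum, leaving
\[
\Omega_0(\xi,\xi')=\sum_i\alpha_{i+1}\big(\la\xi_{i+1},\xi_i'\ra-\la\xi_i,\xi'_{i+1}\ra\big)
-\tfrac14\sum_i\big(B(T_i^*,T'_{i+1})-B(T_i'^*,T_{i+1})\big),
\]
which is skew.

Finally, $\xi\in\cU$ is in the kernel of $\Omega_0+\lambda\Omega_1$ if and only if the left side of (\ref{eqB}) belongs to $\fh g$. This says precisely that $T$ can be adjusted by an element of $\fh$ so that (\ref{eqB}) holds. The solutions with $\xi=0$ are those with $T\in\fh$ and $Tg=0$.
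\end{proof}

\begin{proposition}\label{involution}
The gradients of the spectral invariants lie in $\cU$, and the spectral invariants are in involution with respect to (\ref{gbracket}).
\end{proposition}
\begin{proof}
For a class function $F$ on $G$, define $X_1\in\fg$ by
\[
(X_1,Z)=\frac{\dd}{\dd t}F(e^{t\,\mathrm{ad}Z}M)\Big|_{t=0}\qquad\text{for all }Z\in\fg .
\]
Then $X_1$ is fixed by $M$. Changing $g_i$ to $g_i+th$ inserts a translation by $th$ to the left of $L(g_i,\kappa_i)$. So, up to a fixed sign, the derivative of $F(M)$ is $(X_{i+1},(h,0,0))=-2\la\xi_i,h\ra$. Thus $\nabla F(M(\lambda))$ is a fixed nonzero multiple of $\xi$, and by Lemma \ref{pencil} it lies in the kernel of $\Omega_0+\lambda\Omega_1$ in $\cU$.

If $\xi$ and $\xi'$ lie in these kernels for $\lambda$ and $\lambda'$ respectively, then $(\lambda-\lambda')\Omega_1(\xi,\xi')=0$. So the functions (\ref{specints}) commute for generic $\lambda,\lambda'$, and hence so do their coefficients.
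\end{proof}

\subsection{Completeness when the action is free}

The next lemma is the main step of the proof.

\begin{lemma}\label{kronecker}
Suppose that the action is free, and let $\alpha\in\C^d$. For generic $g$, the forms $\Omega_1$ and $\Omega_0+\lambda\Omega_1$ on $\cU$ have corank $\rho$, simultaneously for all $\lambda\in\C$.
\end{lemma}
\begin{proof}
We work on the open cone $\mathcal O=\{g:\fh_g=0\}$, over which $\cU$ is a vector bundle. By Lemma \ref{pencil}, the corank of $\Omega_0+\lambda\Omega_1$ is $\dim\Sigma_\lambda$. The fixed space of any element of $G$ has dimension at least $\rho$, so by semicontinuity every form in the pencil has corank at least $\rho$. It remains to bound the corank from above. For $\Omega_1$ this was done in Lemma \ref{free}.

{\it Step 1: values of $\lambda$ with all $\kappa_i\neq0$.} Consider the map
\[
\Phi:G\times\mathcal O\to G,\qquad \Phi(\gamma,g)=\gamma M(\lambda)\gamma^{-1}.
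\]
Identify the tangent spaces of $G$ with $\fg$ by right translation. An element $X_1$ that is orthogonal to the image of $\dd\Phi$ at $(1,g)$ is fixed by $M$. By the calculation in Proposition \ref{involution}, it also has $\xi=0$. Then $T\in\fh_g=0$, so $X_1=0$. Hence $\Phi$ is a submersion.

By a theorem of Steinberg \cite{steinberg}, the irregular elements of $G$, which are those whose fixed space has dimension greater than $\rho$, form a closed set of codimension three. So for each $\lambda$, the points $g\in\mathcal O$ at which $M(\lambda)$ is irregular have codimension at least three. As $\lambda$ varies, they sweep out a set of codimension at least two. Outside the closure of this set, $\dim\Sigma_\lambda=\rho$ for all the values of $\lambda$ in question.

{\it Step 2: $\alpha=0$ and $\lambda=0$.} Take all $g_i$ invertible, and write $P_i=P(g_i)$. Equation (\ref{eqB}) now reads $T_{i+1}g_i=T_i^*g_i$. Applying (\ref{eqA}) to $g_i$ then gives $P_i\xi_i=-T_i^*g_i$. By (\ref{jordan}) and (\ref{str}),
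\[
2(g_i\bo\xi_i)P_i=-2P(g_i,T_i^*g_i)=-T_i^*P_i-P_iT_i,
\]
so (\ref{eqA}) becomes
\begin{equation}\label{transport}
T_{i+1}=P_iT_iP_i^{-1}.
\end{equation}
Thus a solution is determined by $T_1$, which has to commute with $W=P_d\cdots P_1\in\Str V$. It suffices to show that $W$ is generically a regular element of $\Str V$. This will follow if $(\gamma,g)\mapsto\gamma W\gamma^{-1}$ is a submersion onto an open subset of $\Str V$.

Let $T_1\in\fs$ be $B$-orthogonal to the right-translated image of the differential at $(1,g)$. Then $T_1$ commutes with $W$, so (\ref{transport}) defines a periodic sequence. The right-translated derivative of $P_i$ in the direction $h$ is
\[
2P(g_i,h)P_i^{-1}=2\,g_i\bo(P_i^{-1}h).
\]
It is orthogonal to $T_{i+1}$ for all $h$, so $T_{i+1}g_i=0$ by (\ref{Bform}). On the other hand, $T_{i+1}g_i=P_iT_ig_i^{-1}=T_i^*g_i$. Hence $T_i^*g_i=0$, and (\ref{str}) gives $T_i^*P_i+P_iT_i=0$. By (\ref{transport}) this means that $T_{i+1}=-T_i^*$. So $T\in\fh_g=0$, as required.

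{\it Step 3: general $\alpha$.} Let $\mathcal Z$ be the set of $(g,\alpha)\in\mathcal O\times\C^d$ for which some form in the pencil has corank greater than $\rho$. The pencil is parametrized by a projective line, so $\mathcal Z$ is Zariski closed. By the previous steps and Lemma \ref{free}, there is a point $(g,0)\notin\mathcal Z$. Hence $(g,s^2\alpha)\notin\mathcal Z$ for small $s\neq0$.

The scaling $(g,\alpha)\to(sg,s^2\alpha)$ fixes $\cU$ and $\Omega_1$, and multiplies $\Omega_0$ by $s^2$. It therefore preserves $\mathcal Z$, and $(g/s,\alpha)\notin\mathcal Z$. So for each $\alpha$ the lemma holds on a nonempty open set.
\end{proof}

We use the following consequence of the Jordan--Kronecker normal form \cite{bolsinov,BZ}. If all the nonzero linear combinations of two skew forms have the same corank, then the sum of the kernels of any infinite set of pairwise non-proportional combinations is maximal isotropic for each of the two forms.

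\begin{proposition}\label{completefree}
If the action is free, then for generic $g$ the space $\cS$ is maximal isotropic in $\cU$ with respect to $\Omega_1$. Its dimension is $\frac12(Nd-\dim\fh+\rho)$.
\end{proposition}
\begin{proof}
At a regular semisimple element of $G$ where the roots take distinct values, the gradients of the class functions $\Tr M^k$, $k\leq\dim\fg$, span the fixed space of $M$. This is again a Vandermonde argument. Such elements form a dense open set that is invariant under conjugation. Since $\Phi$ is a submersion, for generic $g$ the monodromy $M(\lambda)$ lies in this set for all but finitely many $\lambda$.

For these $\lambda$, Lemma \ref{pencil} and the proof of Proposition \ref{involution} show that $\cS$ contains the kernel of $\Omega_0+\lambda\Omega_1$. By Lemma \ref{kronecker}, the sum of these kernels is maximal isotropic. As $\cS$ is itself isotropic, it equals this sum, and its dimension is $\frac12(\dim\cU+\rho)$.
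\end{proof}

\subsection{The remaining spin factors and the end of the proof}

\begin{proposition}\label{complete}
For every $V$ and generic $g$, the space $\cS$ is maximal isotropic in $\cU$.
\end{proposition}
\begin{proof}
By Lemma \ref{free} and Proposition \ref{completefree}, we may assume that $V$ is a spin factor with $N>2\lceil d/2\rceil$. Choose a spin factor $V'\subset V$ with the same unit and of dimension $2\lceil d/2\rceil$. Let $V''$ be its orthogonal complement, and mark the objects associated with $V'$ by primes. The action of $\fh'$ on $V'^d$ is free.

The determinant $\Delta$ is a quadratic form on $V$, and $\fs=\C\oplus\mathfrak{so}(V,\Delta)$. For odd $d$, let $y_i$ be the traceless part of $g_i$. For even $d$, let $y_i$ be $g_i$ or $\mathrm{tr}(g_i)\one-g_i$, according to the parity of $i$. In both cases $\fh$ contains the Lie algebra of a special orthogonal group $K$ which acts diagonally on the $d$ vectors $y_i$. These vectors lie in a quadratic space of dimension greater than $d$, whose intersection with $V'$ is nondegenerate and of dimension $d$.

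By Witt's theorem, a generic $g$ can be moved into $V'^d$ by $K$. The connected group $K$ preserves the bracket and normalizes $\fh$. It also preserves the spectral invariants, because their gradients lie in $\cU$. So it is enough to prove the proposition at generic points $g\in V'^d$.

At such a point the $y_i$ are linearly independent, so $\fh g$ contains $V''^d$. It also contains $\fh'g$. Therefore
\[
\cS\subset\cU\subset\cU'\subset V'^d .
\]
Consider the vector fields $(a,T,b)$ with $a,b\in V'$ and $T$ in the span of $V'\bo V'$. By (\ref{action}) they form a space that is invariant under each $L(g_i,\kappa_i)$, and restriction to $V'$ maps this space equivariantly onto $\fg'$. So every eigenvalue of $M'(\lambda)$ is an eigenvalue of $M(\lambda)$.

It follows that the spectral invariants of $V'$ are algebraic over the field generated by the restrictions of those of $V$. The gradients of these restrictions span $\cS$, since $\cS\subset V'^d$. Hence $\cS'\subset\cS$ at generic $g\in V'^d$. But $\cS$ is isotropic, and $\cS'$ is maximal isotropic in $\cU'$ by Proposition \ref{completefree}. Thus $\cS=\cS'$, and this space is maximal isotropic in $\cU$.
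\end{proof}

\begin{proof}[Proof of Theorem \ref{kdvint}]
Take the spectral invariants for $\alpha=\epsilon$, together with the integrals of Proposition \ref{symints}. The gradients of the first family lie in $\cU$ and those of the second lie in $\cN$, so the two families commute with each other. Each family is also in involution.

Fix a generic $g$, and let $\cT\subset\cN$ be the maximal isotropic subspace from Proposition \ref{symints}. By Proposition \ref{complete}, $\cS$ contains the kernel $\cU\cap\cN$ of $\Omega_1|_\cU$. So the gradients of all our integrals span $\cS+\cT$.

Suppose that $\zeta$ is $\Omega_1$-orthogonal to $\cS+\cT$. Then it is orthogonal to $\cU\cap\cN$. In the symplectic space $V^d/E$ the images of $\cU$ and $\cN$ are the orthogonals of each other, and $E\subset\cN$. Hence $\zeta=\xi+\eta$ with $\xi\in\cU$ and $\eta\in\cN$. Now $\xi$ is orthogonal to $\cS$ and $\eta$ is orthogonal to $\cT$, so $\xi\in\cS$ and $\eta\in\cT$ by maximality. Thus $\cS+\cT$ is maximal isotropic in $V^d$, and its dimension is given by (\ref{count}).
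\end{proof}

\begin{example}
For $V=\C$, the number of independent spectral invariants given by Proposition \ref{completefree} is $(d+1)/2$ for odd $d$ and $d/2$ for even $d$. In the even case one more Casimir is needed. These are the numbers found for $q=1$ in \cite{HKQT}.
\end{example}

\begin{example}
Let $V$ be the Albert algebra and $(p,q)=(2,1)$. Then (\ref{ode}) is the map
\[
(x,y,z)\mapsto\big(y,\ z,\ (x^{-1}-y+z)^{-1}\big)
\]
in dimension $81$, and $54$ integrals are required. Here $\fh=F_4$, $\fh_c=\mathfrak{so}_8$ and $\rho=7$. The $E_7$ monodromy gives $(81-52+7)/2=18$ independent integrals. There are $27$ Casimirs, and the argument shift on $\mathfrak{so}_8$ gives $16$ integrals. Since $\cS\cap\cT=\cU\cap\cN$ has dimension $7$, the total is $18+27+16-7=54$. The spectral invariants and Casimirs alone give only $18+27-3=42$.
\end{example}

\section{First integrals and integrability of the double pKdV maps}

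We now return to the symplectic space of dimension $2Nd$ with coordinates $(u,g)$.

\begin{theorem}\label{pkdvint}
For every simple complex Jordan algebra $V$, and all $p,q\geq1$ with $d=p+q\geq3$, the double pKdV maps have $Nd$ independent rational first integrals in involution with respect to (\ref{bracket}). They are therefore completely integrable in the Liouville sense. Moreover, they are superintegrable, with at least
\[
Nd+N\lfloor(d-1)/2\rfloor
\]
independent rational first integrals.
\end{theorem}

The integrals of the KdV maps are supplemented by functions of $J$. By Lemma \ref{coords} and (\ref{compose}), each $\varphi_\bt$ permutes the $J_i$ cyclically, so every cyclically symmetric function of them is a first integral. As in \cite{HKQT}, quadratic functions give a commuting family.

\begin{lemma}\label{quadr}
The $N(\lfloor d/2\rfloor+1)$ first integrals
\[
Q_s^\nu=\sum_iJ_i^\nu J_{i+s}^\nu,\qquad 1\leq\nu\leq N,\quad 0\leq s\leq\lfloor d/2\rfloor,
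\]
are independent functions of $J$. They commute with each other and with every function of $g$.
\end{lemma}
\begin{proof}
The gradient of $Q_s^\nu$ with respect to $J^\nu$ is $(\sigma^s+\sigma^{-s})J^\nu$. For fixed $\nu$ these vectors are independent when $J^\nu$ has a single nonzero entry, and hence generically.

By (\ref{Jbracket}), integrals with different $\nu$ commute. The bracket $\{Q_s^\nu,Q_{s'}^\nu\}$ is the quadratic form in $J^\nu$ of the operator $(\sigma^s+\sigma^{-s})\Pi(\sigma^{s'}+\sigma^{-s'})$. This operator is skew, so the bracket vanishes. The last statement is the first relation in (\ref{Jbracket}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pkdvint}]
The integrals of Theorem \ref{kdvint} and Lemma \ref{quadr} are in involution, so we only have to count them. By (\ref{Jg}),
\[
\la\xi,\dd g\ra+\la\eta,\dd J\ra=\la\xi+\eta,\dd g\ra-\la\Pi\eta,\dd u\ra,
\]
and this vanishes only when $\eta=-\xi\in E$. Hence $k$ independent functions of $g$ and $k'$ independent functions of $J$ contain at least $k+k'-\dim E$ independent functions of $(u,g)$.

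Taking $k=k'=\frac12(Nd+\dim E)$ gives $Nd$ independent integrals in involution. The invariants of the finite group generated by $\sigma$ contain $Nd$ independent functions of $J$. Taking $k'=Nd$ instead, we obtain
\[
Nd+\tfrac12(Nd-\dim E)=Nd+N\lfloor(d-1)/2\rfloor
\]
independent first integrals.
\end{proof}

\section{Conclusions}

The integrability theorems of \cite{HKQT} hold for every period $(p,-q)$ with $p+q\geq3$, and for fields in any simple Jordan algebra. The proof needs no closed formula for the integrals. Their involutivity comes from a pencil of skew forms whose kernels are the centralizers of the monodromy. Their completeness comes from the fact that the monodromy is transverse to conjugacy classes wherever the symmetry algebra acts freely. The Jacobi identity for the second form $\Omega_0$ is never used, and odd and even $d$ are treated together.

Several questions are left open. We have not shown that the number of integrals in Theorem \ref{pkdvint} is the largest possible, and in general one expects more, since the whole moment $\mu$ is conserved by flips. We have not treated the double pKdV equation for periods of positive slope, nor periodicity twisted by an automorphism of $V$. The twisted case would be needed for odd periods of the vector equation in which the inverse is $y/(y\cdot y)$. It would also be of interest to identify the invariant tori with abelian varieties attached to the spectrum of $M(\lambda)$, especially for the Albert algebra.

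\section*{Appendix}

\subsection*{Generators of simple Jordan algebras}

Apart from $\C$ and the spin factors, every simple complex Jordan algebra consists of the Hermitian $r\times r$ matrices, $r\geq3$, over a complex composition algebra $\mathbb A$ \cite{FK}. The unital algebra $\mathbb A$ is generated by three elements $a_1,a_2,a_3$.

Let $x_1$ be diagonal with distinct entries, and let $x_2$ have all its entries equal to $1$. Let $x_3$ have $a_1,a_2,a_3$ in the positions $(1,2)$, $(1,3)$, $(2,3)$, their conjugates in the transposed positions, and zeros elsewhere. The unital subalgebra $V_0$ generated by $x_1,x_2,x_3$ contains the diagonal idempotents, which are polynomials in $x_1$. It is therefore the sum of its Peirce components.

For $j\neq k$, let $\mathbb A_{jk}$ be the set of $(j,k)$ entries of elements of $V_0$. Each of these spaces contains $1$, and $\mathbb A_{jk}\mathbb A_{kl}\subset\mathbb A_{jl}$ for distinct $j,k,l$. So they all coincide with one subalgebra of $\mathbb A$, which contains $a_1,a_2,a_3$. Hence $V_0=V$.

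\subsection*{The decomposition $u=U+a$}

In the appendix of \cite{HKQT}, a solution of the double pKdV equation is written as the sum of a solution of pKdV and a solution of a linear equation, and the meaning of this for Liouville integrability is left open. It can be understood as follows.

By (\ref{Jg}), the $E$-component of $J$ is $c$. Write $J=c+J'$ with $J'\in E'$, and set
\[
a=\Pi^{-1}J',\qquad U=u-a .
\]
Since $u=U+\Pi^{-1}J'$ and $g=c-\Pi U$, the triple $(U,c,J')$ is a linear system of coordinates. From (\ref{bracket}) and (\ref{Jbracket}), the matrices of brackets $\{u,J'\}$ and $\{a,J'\}$ are both equal to the projection onto $E'$. So $J'$ commutes with $U$, and it also commutes with $c$. The phase space is thus the symplectic product of the $(U,c)$-space and the $J'$-space.

Extend $a$ and $c$ to the lattice as functions of $\ell-m$. Then $\wh{\wt a}=a$ and $\wt a-\wh a=J'$, so
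\[
\wt U-\wh U-\big(U-\wh{\wt U}\big)^{-1}=c .
\]
Hence each double pKdV map is a product of two symplectic maps. One is a cyclic shift of $J'$, which has finite order and is the source of the superintegrability in Theorem \ref{pkdvint}. The other is the periodic reduction of the last equation, acting on $(U,c)$.

That equation is pKdV exactly when $c=0$. This condition is also necessary for a decomposition into a solution of pKdV and a $d$-periodic function $a$ of $\ell-m$, because such a decomposition gives $J=\Pi a\in E'$.

\begin{thebibliography}{99}
\bibitem{adler} V.E. Adler, Recuttings of polygons, Funct. Anal. Appl. 27 (1993) 141--143.
\bibitem{adlerrel} V.E. Adler, On the structure of the B\"acklund transformations for the relativistic lattices, J. Nonlinear Math. Phys. 7 (2000) 34--56.
\bibitem{bolsinov} A.V. Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, Math. USSR Izv. 38 (1992) 69--90.
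\bibitem{BJ} A.V. Bolsinov and B. Jovanovi\'c, Noncommutative integrability, moment map and geodesic flows, Ann. Global Anal. Geom. 23 (2003) 305--322.
\bibitem{BZ} A.V. Bolsinov and P. Zhang, Jordan--Kronecker invariants of finite-dimensional Lie algebras, Transform. Groups 21 (2016) 51--86; arXiv:1211.0579.
\bibitem{bruschi} M. Bruschi, O. Ragnisco, P.M. Santini and G.-Z. Tu, Integrable symplectic maps, Physica D 49 (1991) 273--294.
\bibitem{CNP} H.W. Capel, F.W. Nijhoff and V.G. Papageorgiou, Complete integrability of Lagrangian mappings and lattices of KdV type, Phys. Lett. A 155 (1991) 377--387.
\bibitem{CM} J.-Y. Charbonnel and A. Moreau, The index of centralizers of elements of reductive Lie algebras, Doc. Math. 15 (2010) 387--421.
\bibitem{FK} J. Faraut and A. Kor\'anyi, Analysis on Symmetric Cones, Oxford University Press, 1994.
\bibitem{FNC} C.M. Field, F.W. Nijhoff and H.W. Capel, Exact solutions of quantum mappings from the lattice KdV as multi-dimensional operator difference equations, J. Phys. A 38 (2005) 9503--9527.
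\bibitem{HKQT} A.N.W. Hone, P.H. van der Kamp, G.R.W. Quispel and D.T. Tran, Integrability of reductions of the discrete Korteweg--de Vries and potential Korteweg--de Vries equations, Proc. R. Soc. A 469 (2013) 20120747; arXiv:1211.6958.
\bibitem{HK} A.N.W. Hone and T.E. Kouloukas, Discrete Hirota reductions associated with the lattice KdV equation, J. Phys. A 53 (2020) 364002; arXiv:2003.08900.
\bibitem{HKW} A.N.W. Hone, T.E. Kouloukas and C. Ward, On reductions of the Hirota--Miwa equation, SIGMA 13 (2017) 057.
\bibitem{staircase} P.H. van der Kamp and G.R.W. Quispel, The staircase method: integrals for periodic reductions of integrable lattice equations, J. Phys. A 43 (2010) 465207.
\bibitem{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math. 93 (1971) 753--809.
\bibitem{MF} A.S. Mishchenko and A.T. Fomenko, Euler equations on finite-dimensional Lie groups, Math. USSR Izv. 12 (1978) 371--389.
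\bibitem{satake} I. Satake, Algebraic Structures of Symmetric Domains, Iwanami Shoten and Princeton University Press, 1980.
\bibitem{schief} W.K. Schief, Isothermic surfaces in spaces of arbitrary dimension: integrability, discretization, and B\"acklund transformations---a discrete Calapso equation, Stud. Appl. Math. 106 (2001) 85--137.
\bibitem{pseudo} Staircase reductions of the discrete KdV equation as pseudo-automorphisms in arbitrarily high dimension, preprint, arXiv:2612.09364 (2026).
\bibitem{steinberg} R. Steinberg, Regular elements of semisimple algebraic groups, Publ. Math. IH\'ES 25 (1965) 49--80.
\bibitem{svinolupov} S.I. Svinolupov, Jordan algebras and generalized Korteweg--de Vries equations, Theor. Math. Phys. 87 (1991) 611--620.
\bibitem{TKQ} D.T. Tran, P.H. van der Kamp and G.R.W. Quispel, Poisson brackets of mappings obtained as $(q,-p)$ reductions of lattice equations, Regul. Chaotic Dyn. 21 (2016) 682--696; arXiv:1608.08010.
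\bibitem{vekslerchik} V.E. Vekslerchik, Solitons of the vector KdV and Yamilov lattices, arXiv:1910.07228 (2019).
\bibitem{veselov} A.P. Veselov, Integrable maps, Russian Math. Surveys 46:5 (1991) 1--51.
\bibitem{VS} A.P. Veselov and A.B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. 27 (1993) 81--96.
\bibitem{wynn} P. Wynn, Acceleration techniques for iterated vector and matrix problems, Math. Comp. 16 (1962) 301--322.
\bibitem{yakimova} O.S. Yakimova, The index of centralizers of elements in classical Lie algebras, Funct. Anal. Appl. 40 (2006) 42--51.
\end{thebibliography}

\end{document}
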